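\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[ruled,noline,noend]{algorithm2e}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wmin}{\underline{w}}
\newcommand{\wmax}{\overline{w}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\fgft}{\textnormal{\textsc{fgft}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Fair Online Trade Without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
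In fair online trade, a platform posts prices to arriving traders, sees only whether they accept, and is rewarded with the utility of the worst-off trader. The known guarantees for this feedback concern one seller and one buyer whose valuations are i.i.d.\ over time and independent of each other. Without independence, a platform posting a single price suffers linear regret. We remove all distributional assumptions by letting the platform post one price per trader, without ever subsidizing a trade, and we determine the minimax regret up to logarithmic factors. In bilateral trade it is $\widetilde\Theta(T^{5/7})$, for both correlated and adversarial valuations, and with either one or two bits of feedback. For trades among any fixed number $n$ of traders it is $\widetilde\Theta(T^{(3n-1)/(4n-1)})$, so the exponent is always below $3/4$. Observing only whether the trade occurred gives the same rate exactly when $n\le4$, and gives $\widetilde\Theta(T^{(n-2)/(n-1)})$ otherwise. We also obtain tight rates for Nash welfare with any number of traders, for every bilateral objective between Rawls and Nash, and for linear contextual pricing policies.
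\end{abstract}

\section{Introduction}
In online bilateral trade, a platform meets a new seller and a new buyer in each of $T$ rounds. It posts a price without knowing their valuations and learns only who accepted. The usual objective is the gain from trade, the sum of the two utilities \cite{mor}. Since this sum ignores how the surplus is divided, Bachoc, Cesa-Bianchi, Cesari, and Colomboni \cite{fair} proposed to maximize the smaller of the two utilities, which they called the \emph{fair gain from trade} ($\fgft$).

They proved that the minimax regret is $\widetilde\Theta(T^{2/3})$ if valuations are i.i.d.\ over time and the seller is independent of the buyer, and that it is linear if the two may be correlated. Bachoc, Colomboni, and Kaufmann \cite{quest} extended both conclusions to all H\"older means of order $\lambda\le0$ of the utilities, a family running from the minimum (Rawls) to the geometric mean (Nash). Independence, however, fails as soon as both traders care about the quality of the good. Moreover, trades with more than two parties and contextual information, the two extensions of the model proposed in \cite{fair}, are not covered by these results.

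The linear lower bounds rely on both traders being offered the same price. We work under the standard \emph{weak budget balance} condition \cite{azar,smooth}: prices may differ, provided that in every round the buyers pay at least what the sellers receive. Money kept by the platform does not count as reward, and the bilateral benchmark is still the best single price.

Our main result is that, with $n$ traders, the minimax regret for $\fgft$ is
\[
 \widetilde\Theta\Bigl(T^{\frac{3n-1}{4n-1}}\Bigr),
 \qquad\text{which is }\widetilde\Theta\bigl(T^{5/7}\bigr)\text{ in bilateral trade.}
\]
The lower bound holds for i.i.d.\ valuations with a bounded joint density (Theorem~\ref{thm:lower}), even if budget balance is required only over the whole horizon (Remark~\ref{rem:global}). The upper bound holds for every sequence of valuations (Theorem~\ref{thm:upper}). Its core is the \emph{Testing Lemma} (Lemma~\ref{lem:testing}). At resolution $\e$ there are about $\e^{-(n-1)}$ candidate price vectors. The lemma shows that, given any belief about the valuations, the platform can check the predicted rewards of all candidates at the cost of checking about $\e^{-(n-1)/n}$ of them.

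We then consider a platform that sees only whether the trade took place. The rate is unchanged for $n\le4$ and becomes $\widetilde\Theta(T^{(n-2)/(n-1)})$ for $n\ge5$ (Theorem~\ref{thm:onebit}).

Without independence, the notion of fairness also affects the rate. For the bilateral H\"older mean of order $\lambda\in[-\infty,0]$, the minimax regret is $\widetilde\Theta(\min\{(1+|\lambda|)^{1/3}T^{2/3},T^{5/7}\})$, uniformly in $\lambda$ (Theorem~\ref{thm:family}). For Nash welfare with $n$ traders it is $\widetilde\Theta(T^{3n/(4n+1)})$ (Theorem~\ref{thm:nash}). Finally, our algorithm handles adversarial contexts with no assumption linking them to the valuations. In bilateral trade, the minimax regret against $d$-dimensional linear policies is $\widetilde\Theta(d^{2/7}T^{5/7})$ (Theorem~\ref{thm:context}).

For the ordinary gain from trade, randomized pairs of prices were used to estimate rewards in \cite{azar,smooth}. There, weak budget balance does not suffice against an adversary \cite{azar}. One also needs, for example, smoothness \cite{smooth} or subsidies financed by other rounds \cite{global}, and the optimal exponent is $3/4$ in both cases \cite{smooth,global,chen}. The exponent $5/7$ appeared in a lower bound for gain from trade in \cite{global}, later raised to $3/4$ in \cite{chen}. H\"older means of positive order are studied, under independence, in \cite{efficiency}.

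Markets in which all traders must accept are studied in \cite{cdf,multi}, with profit as the main objective. Castiglioni, Lunghi, and Marchesi \cite{cdf} learn an $n$-dimensional distribution function on a fine grid from $\widetilde O(\e^{-3})$ one-bit queries, using a family of $\widetilde O(1/\e)$ boxes. Their result could be applied to $\fgft$ to give regret $\widetilde O(T^{3/4})$, for i.i.d.\ valuations and with queries that violate budget balance. We borrow from them the idea of a small family of boxes adapted to a distribution. We show how to choose the family so that it needs no subsidies, and how to weight it to reach the optimal exponent.

The passage from a known belief to an adversary uses existing machinery: the information ratio \cite{russo} and exploration by optimization \cite{exo,mirror,foster}, in a form close to that of \cite{xu}. We include its short proof. As in \cite{smooth}, our lower bounds hide information in many disjoint regions of costly prices.

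\medskip\noindent\textbf{Formal problem definition.}
There are $m\ge1$ sellers and $n-m\ge1$ buyers. To treat them alike, we replace each seller's valuation $s$ and price $p$ by $1-s$ and $1-p$. Inequalities between vectors are coordinatewise. In each round $t=1,\dots,T$:
\begin{enumerate}[parsep=1pt]
\item Traders arrive with private valuations $V_t\in[0,1]^n$.
\item The platform posts $X_t\in H\coloneqq\{x\in\R^n:\sum_ix_i\ge m\}$. This constraint is weak budget balance.
\item If $V_t\ge X_t$, the trade takes place and trader $i$ gains $V_{t,i}-X_{t,i}$.
\item The platform observes $\phi(X_t,V_t)$, where $\phi(x,v)\coloneqq(\I\{v_i\ge x_i\})_{i\le n}$ under \emph{individual feedback} and $\phi(x,v)\coloneqq\I\{v\ge x\}$ under \emph{one-bit feedback}.
\end{enumerate}
For $u\in(0,\infty)^n$ and $-\infty<\lambda<0$, let
\[
 W_{-\infty}(u)\coloneqq\min_iu_i,\qquad
 W_\lambda(u)\coloneqq\Bigl(\frac1n\sum_iu_i^\lambda\Bigr)^{1/\lambda},\qquad
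 W_0(u)\coloneqq\prod_iu_i^{1/n},
\]
and set these functions to zero on the rest of $\R^n$. They are continuous, nondecreasing, and positively homogeneous, with $W_{-\infty}\le W_\lambda\le W_0$. We write $W$ for $W_\lambda$. The reward is $r(x,v)\coloneqq W(v-x)$, and $\fgft$ is the case $\lambda=-\infty$. The regret is
\[
 R_T\coloneqq\max_{p\in H}\E\Bigl[\sum_{t=1}^Tr(p,V_t)\Bigr]-\E\Bigl[\sum_{t=1}^Tr(X_t,V_t)\Bigr].
\]
Prices with a coordinate above $1$ earn nothing, and lowering a coordinate never hurts. Hence the maximum is attained in $\cP\coloneqq\{p\in[2-n,1]^n:\sum_ip_i=m\}$. For $n=2$ this is the set of single prices in $[0,1]$, and individual feedback is the two-bit feedback of \cite{fair}.\footnote{For $n=2$, prices outside $[0,1]$ are never needed. A point $x\in H\setminus[0,1]^2$ has a coordinate above $1$ and earns nothing. Clipping it to $[0,1]^2$ gives a point of $H$ whose feedback determines that of $x$.}

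In the \emph{stochastic} case the vectors $V_t$ are i.i.d.\ with an arbitrary joint law. In the \emph{adversarial} case they form an arbitrary sequence fixed in advance. Stochastic lower bounds imply adversarial ones, and adversarial upper bounds imply stochastic ones.

For a law $\mu$ of valuations, put $F_\mu(x)\coloneqq\mu\{v:v\ge x\}$ and $G_\mu(x)\coloneqq\int r(x,v)\,\mu(\mathrm{d}v)$. Unless stated otherwise, $c,C>0$ are constants that depend only on $n$ and may change between occurrences. We assume $T\ge3$, and both $A\lesssim B$ and $A=\widetilde O(B)$ mean $A\le C(\ln T)^CB$. We write $\one=(1,\dots,1)$ and $[M]=\{1,\dots,M\}$.

\section{Fair rewards are mixtures of trade indicators}
The reward of a price vector can be recovered from the outcomes of less generous offers. For $n=2$, the representation below is the Convolution Lemma of \cite{fair} when $\lambda=-\infty$, and the Kernel Reconstruction Lemma of \cite{quest} when $\lambda$ is finite.

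\begin{lemma}\label{lem:mixture}
For each $\lambda\in[-\infty,0]$ there is a measure $\kappa$ on $[0,\infty)^n$ with $W(u)=\kappa\{z:z\le u\}$ for all $u$. Consequently,
\begin{equation}\label{eq:mixture}
 G_\mu(x)=\int F_\mu(x+u)\,\kappa(\mathrm{d}u).
\end{equation}
For $\lambda=-\infty$, $\kappa$ is the image of Lebesgue measure on $[0,\infty)$ under $s\mapsto s\one$. For finite $\lambda$, it has density
\begin{equation}\label{eq:density}
 k_\lambda(u)=\prod_{j=1}^{n-1}(1+j|\lambda|)\cdot W(u)\prod_{i=1}^n\frac{\theta_i}{u_i},
 \qquad \theta_i\coloneqq\frac{u_i^\lambda}{\sum_ju_j^\lambda}.
\end{equation}
Moreover, $|W(u)-W(u')|\le n^2\|u-u'\|_\infty^{1/n}$ for $u,u'\le\one$. If $\lambda\le-1$, then $W$ is $n$-Lipschitz in each coordinate.
\end{lemma}
\begin{proof}
For $\lambda=-\infty$ the claims about $W$ are immediate. For finite $\lambda$, differentiation gives $\partial_iW=\theta_iW/u_i$ and $\partial_1\cdots\partial_nW=k_\lambda\ge0$ on $(0,\infty)^n$. Integrate the second identity over $\prod_i[s,u_i]$ and let $s\downarrow0$. All corner terms except $W(u)$ tend to zero, which gives the representation. Equation~\eqref{eq:mixture} follows from Fubini's theorem. On $(0,1]^n$ we have $\partial_iW\le W_0/u_i\le u_i^{1/n-1}$, and integrating in each coordinate gives the H\"older bound. For $\lambda\le-1$ we have $W\le n^{1/|\lambda|}\min_ju_j$, so $\partial_iW\le n$.
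\end{proof}

If $x\in H$, every offer $x+u$ in \eqref{eq:mixture} is also in $H$. Rewards can therefore be estimated without independence. Estimating each point of an $\e$-grid separately costs about $\e^{-(n-1)}\e^{-2}$ rounds, which leads to the exponent $(n+1)/(n+2)$. We will see that this is suboptimal for every $n$.

\section{The stochastic case}\label{sec:lower}
We start with the lower bound. We take a distribution under which many prices are optimal, and perturb its trade probabilities in one of $N$ disjoint regions. The perturbation determines the best price, but it is visible only from inside its region, where posting costs a constant.

The map $y\mapsto\frac mn\one+y/(20n^2)$ sends $[-20n,20n]^n$ into $[0,1]^n$ and divides rewards by $20n^2$. In all lower bounds we may therefore assume that valuations lie in $[-20n,20n]^n$ and that $H=\{x:\sigma(x)\ge0\}$, where $\sigma(x)\coloneqq\frac1n\sum_ix_i$. Define
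\begin{gather*}
 \Omega\coloneqq\{v:\|v\|_\infty\le20n,\ 0\le\sigma(v)\le4\},\qquad
 \Omega'\coloneqq\{x:\|x\|_\infty\le16n,\ 1\le\sigma(x)\le3\},\\
 H_0\coloneqq\{p:\|p\|_\infty\le16n,\ \sigma(p)=0\}.
\end{gather*}

\begin{lemma}[The Perturbation Lemma]\label{lem:perturb}
Fix $\lambda\in[-\infty,0]$. Let $\psi_1,\dots,\psi_N\colon\R^n\to[0,1]$ be smooth functions such that the sets $\{\psi_k>0\}$ are disjoint subsets of $\Omega'$. Put $\gamma_k(x)\coloneqq\int\psi_k(x+u)\,\kappa(\mathrm{d}u)$, and suppose that $h,b>0$ satisfy:
\begin{enumerate}[label=(\roman*),parsep=1pt]
\item $h\|\partial_1\cdots\partial_n\psi_k\|_\infty\le1/(2|\Omega|)$ for all $k$;
\item for each $k$ there is $p_k\in H_0$ with $\gamma_k(p_k)\ge2b$;
\item for each $x\in H$, at most $N/2$ indices $k$ have $\gamma_k(x)>b$.
\end{enumerate}
Then there is a prior on $N+1$ distributions, with densities at most $C$, under which every algorithm with individual feedback has average regret at least $c\min\{hbT,N/h^2\}$. Condition (iii) holds whenever $Nb\ge6n$.
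\end{lemma}
\begin{proof}
If $x\in H$, $u\ge0$, and $x+u\in\Omega'$, then $u\le3n\one$. Thus $\sum_k\gamma_k(x)\le W(3n\one)=3n$, which proves the last claim.

Let $\mu_0$ be uniform on $\Omega$, and let $g\coloneqq|\Omega|^{-1}\int_{u\ge0,\,\sigma(u)\le4}W(u)\dif u$. Since $W\ge W_{-\infty}$, we have $g\ge c$. By homogeneity, for $x\in H$,
\[
 G_{\mu_0}(x)\le|\Omega|^{-1}\int_{u\ge0,\ \sigma(u)\le4-\sigma(x)}W(u)\dif u=\bigl(1-\sigma(x)/4\bigr)_+^{n+1}g,
\]
with equality on $H_0$. So the optimal reward under $\mu_0$ is $g$, and each price in $\Omega'$ loses at least $g/2$.

Let $\mu_k$ have density $|\Omega|^{-1}\I_\Omega+(-1)^nh\,\partial_1\cdots\partial_n\psi_k$. The added term has integral zero, so by (i) this is a probability density, with values in $[\frac1{2|\Omega|},\frac3{2|\Omega|}]$ on $\Omega$. Integrating over the $2^n$ orthants with vertex $x$ shows that each feedback probability at $x$ changes by $\pm h\psi_k(x)$, and that $F_{\mu_k}=F_{\mu_0}+h\psi_k$. By \eqref{eq:mixture}, $G_{\mu_k}=G_{\mu_0}+h\gamma_k$. By (ii), each $x\in H$ with $\gamma_k(x)\le b$ therefore loses at least $hb$ under $\mu_k$.

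If $x\in\Omega'$, then $x+[-1,1]^n\subset\Omega$, so every feedback value has $\mu_k$-probability at least $1/(2|\Omega|)$. Bounding relative entropy by the $\chi^2$-divergence, the relative entropy of the feedback at any $x$ under $\mu_0$ with respect to $\mu_k$ is at most $Ch^2\I\{\psi_k(x)>0\}$. Let $\Pb_k$ be the law of the history under $\mu_k$, and let $n_k$ be the $\Pb_0$-expected number of rounds with $\psi_k(X_t)>0$. The chain rule, Pinsker's inequality, and Jensen's inequality give
\[
 \frac1N\sum_k\mathrm{TV}(\Pb_0,\Pb_k)\le Ch\Bigl(\frac1N\sum_kn_k\Bigr)^{1/2}.
\]
If the right-hand side exceeds $1/4$, the regret under $\mu_0$ is at least $\frac g2\sum_kn_k\ge cN/h^2$. Otherwise, (iii) gives $\frac1N\sum_k\Pb_k[\gamma_k(X_t)\le b]\ge\frac12-\frac14$ for every $t$, so the regret averaged over $\mu_1,\dots,\mu_N$ is at least $hbT/4$. The prior with mass $1/2$ on $\mu_0$ and $1/(2N)$ on each other $\mu_k$ covers both cases.
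\end{proof}

For $\fgft$, the measure $\kappa$ lives on a ray, so a thin tube around that ray suffices to favor a price. Condition (i) limits how thin the tube can be. From now on, fix a smooth $\chi\colon\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and $0$ outside $(-1,1)$.

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $T\ge C$. For every algorithm with individual feedback, there is a stochastic instance with joint density at most $C$ on which the $\fgft$ regret is at least $cT^{(3n-1)/(4n-1)}$.
\end{theorem}
\begin{proof}
For an integer $M\ge1$ and $k\in[M]^{n-1}$, define $p_k$ by $\sigma(p_k)=0$ and $p_{k,i}-p_{k,n}=2k_i/M$ for $i<n$. Let
\begin{equation}\label{eq:tubes}
 \psi(u)\coloneqq\chi\bigl(\sigma(u)-2\bigr)\prod_{i<n}\chi\bigl(M(u_i-u_n)\bigr),\qquad\psi_k(x)\coloneqq\psi(x-p_k).
\end{equation}
We have $\|p_k\|_\infty\le2$, and $\psi(u)>0$ implies $\|u\|_\infty\le5$. Hence the $N=M^{n-1}$ sets $\{\psi_k>0\}$, which are disjoint, lie in $\Omega'$. Condition (i) holds with $h=cM^{-n}$. Since $\gamma_k(p_k)=\int_0^\infty\chi(s-2)\dif s\ge1$, condition (ii) holds with $b=1/2$. Take $M=\lceil T^{1/(4n-1)}\rceil$, so that $Nb\ge6n$ for $T\ge C$. Lemma~\ref{lem:perturb} gives regret at least $c\min\{TM^{-n},M^{3n-1}\}\ge cT^{(3n-1)/(4n-1)}$.
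\end{proof}

\begin{remark}\label{rem:global}
Theorem~\ref{thm:lower} also holds for algorithms that post arbitrary vectors in $\R^n$, provided their expected total profit is nonnegative on every instance. The profit in a round is $n\sigma(x)\I\{v\ge x\}$. Crediting such an algorithm with $\tilde r(x,v)\coloneqq r(x,v)+\sigma(x)\I\{v\ge x\}$ can thus only lower its regret. With $p\coloneqq x-\sigma(x)\one\in H$, we have
\[
 \tilde r(x,v)=\I\{v\ge x\}\min_i(v_i-p_i)\le r(p,v).
\]
For $x\in\Omega'$, the $\mu_0$-mean of $\tilde r(x,\cdot)$ is at most $|\Omega|^{-1}\int_{u\ge\one,\,\sigma(u)\le4}W(u)\dif u\le g-c$. The relative entropy bound holds for all $x\in\R^n$. So the proof of Lemma~\ref{lem:perturb} applies with $\gamma_k(p)$ in place of $\gamma_k(x)$.
\end{remark}

\section{The adversarial case}\label{sec:upper}
We now match Theorem~\ref{thm:lower} on every sequence of valuations. We first reduce the problem to that of testing a known distribution, and then construct the test.

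In all upper bounds we change units by $y\mapsto(y+n\one)/(2n)$, which divides rewards by $2n$. The valuations and $\cP$ then lie in $[0,3/4]^n$, and $H=\{x:\sum_ix_i\ge m'\}$ with $0<m'<n$. Set $L\coloneqq\lceil n\log_2T\rceil$, $\delta\coloneqq2^{-L}$, and
\[
 \cV\coloneqq\{0,\delta,\dots,1-\delta\}^n,\qquad
 \Pi\coloneqq H\cap\cV,\qquad
 \cX\coloneqq H\cap\{0,\delta,\dots,n\}^n.
\]
The platform posts only prices in $\cX$. Rounding valuations down to $\cV$ does not change the feedback at these prices, and rounding a point of $\cP$ up gives a point of $\Pi$. By Lemma~\ref{lem:mixture}, each rounding changes a reward by at most $n^2/T$. Up to an additive constant in the regret, we may thus assume that $V_t\in\cV$ and that the benchmark is in $\Pi$. All rewards are in $[0,1]$.

For laws $\mu,\nu$ on $\cV$, let $D_x(\mu,\nu)$ be the total variation distance between the laws of the feedback at $x$. Given a random pair $(P,V)\in\Pi\times\cV$, let $\nu$ be the law of $V$ and $\mu_P$ its conditional law given $P$. We say that the \emph{$(\alpha,\beta)$-information condition} holds if, for every such pair, some distribution $q$ on $\cX$ satisfies
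\begin{equation}\label{eq:info}
 \E[r(P,V)]-\sum_xq(x)G_\nu(x)\le\alpha+\sqrt{\beta J(q)},
 \qquad J(q)\coloneqq\sum_xq(x)\,\E\bigl[D_x(\mu_P,\nu)^2\bigr].
\end{equation}

Algorithm~\ref{alg} competes with a finite set $\cE$ of at least two experts, where expert $e$ recommends $p_t(e)\in\Pi$ at the start of round $t$. Until Section~\ref{sec:context}, $\cE=\Pi$ and $p_t(e)=e$. The algorithm keeps a distribution $\pi_t$ on $\cE$. Let $\mathcal Z_t$ be the set of pairs $(q,z)$ in which $q$ is a distribution on $\cX$ and, for every price $x$, feedback value $y$, and expert $e$,
\[
 z(x,y,e)\ge\tfrac12q(x)\pi_t(e),\qquad\sum_{e'}z(x,y,e')=q(x).
\]
Counting terms with $q(x)=0$ as zero, define
\[
 \Psi_t(q,z;e,v)\coloneqq r(p_t(e),v)-\sum_xq(x)r(x,v)+\frac1\eta\sum_xq(x)\ln\frac{q(x)\pi_t(e)}{z(x,\phi(x,v),e)}.
\]

\begin{algorithm}
\textbf{Input}: experts $\cE$, learning rate $\eta>0$\;
\textbf{Initialization}: let $\pi_1$ be uniform on $\cE$\;
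\For{time $t=1,\dots,T$}{
 Let $(q_t,z_t)$ minimize $\max_{e\in\cE,\,v\in\cV}\Psi_t(q,z;e,v)$ over $\mathcal Z_t$\;
 Post $X_t\sim q_t$ and observe the feedback $Y_t$\;
 Set $\pi_{t+1}(e)\coloneqq z_t(X_t,Y_t,e)/q_t(X_t)$ for all $e\in\cE$\;
}
\caption{Fair Pricing via Exploration by Optimization}\label{alg}
\end{algorithm}

\begin{lemma}\label{lem:exo}
Under the $(\alpha,\beta)$-information condition, Algorithm~\ref{alg} with $\eta=2\sqrt{\ln|\cE|/(\beta T)}$ has expected regret at most $\alpha T+\sqrt{\beta T\ln|\cE|}$ against every expert. In particular, let $K\ge1$ and $\zeta\ge0$, and suppose that for each $\e\in[1/T,1)$ the condition holds with $\alpha\lesssim\e$ and $\beta\lesssim K\e^{-1-\zeta}$. Then, for a suitable $\eta$,
\begin{equation}\label{eq:rate}
 R_T\lesssim T\bigl(K\ln|\cE|/T\bigr)^{1/(3+\zeta)}.
\end{equation}
\end{lemma}
\begin{proof}
The set $\mathcal Z_t$ is compact and convex. The function $\Psi_t$ is convex in $(q,z)$, by joint convexity of $(s,s')\mapsto s\ln(s/s')$. It is continuous because $\pi_t>0$ and the argument of each logarithm lies in $[\pi_t(e),2]$. By the minimax theorem, the value of the program in round $t$ is the maximum, over the laws of a random pair $(A,V)\in\cE\times\cV$, of $\min_{q,z}\E[\Psi_t(q,z;A,V)]$.

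Fix such a law and let $q$ satisfy \eqref{eq:info} for $P=p_t(A)$. Let $\rho_{x,y}$ be the law of $A$ given $\phi(x,V)=y$, chosen arbitrarily if this event is null. Set $z(x,y,e)=q(x)(\pi_t(e)+\rho_{x,y}(e))/2$. For fixed $x$, write $Y=\phi(x,V)$ and let $I$ denote mutual information. Then
\[
 \E\Bigl[\ln\frac{\pi_t(A)+\rho_{x,Y}(A)}{2\pi_t(A)}\Bigr]
 \ge\frac12\E\Bigl[\ln\frac{\rho_{x,Y}(A)}{\pi_t(A)}\Bigr]
 \ge\frac12I(A;Y)\ge\frac12I(P;Y)\ge\E\bigl[D_x(\mu_P,\nu)^2\bigr].
\]
The four steps use the AM--GM inequality, nonnegativity of relative entropy, data processing, and Pinsker's inequality. Hence $\E[\Psi_t]\le\alpha+\sqrt{\beta J(q)}-J(q)/\eta\le\alpha+\eta\beta/4$, and the same bound holds for the value of the program. For every expert $e$, it follows that
\[
 \E\bigl[r(p_t(e),V_t)-r(X_t,V_t)\bigr]\le\alpha+\frac{\eta\beta}4+\frac1\eta\E\Bigl[\ln\frac{\pi_{t+1}(e)}{\pi_t(e)}\Bigr].
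\]
The logarithms sum over $t$ to at most $\ln|\cE|$, which gives the first claim. For the second, take $\e=(K\ln|\cE|/T)^{1/(3+\zeta)}\ge1/T$. If $\e\ge1$, the bound is trivial.
\end{proof}

To verify the information condition, we use statistics that the feedback can measure. A \emph{probe} is a function on $\cV$ of the form $f(v)=\sum_{x\in\cX}\xi_x\,g_x(\phi(x,v))$, where each $g_x$ is $\{0,1\}$-valued and $0<\sum_x|\xi_x|\le2^n$. Let $q_f$ be the distribution proportional to $|\xi_x|$. Write $\Delta(f)\coloneqq\int f\dif\mu-\int f\dif\nu$, and $\Delta(Q)\coloneqq\mu(Q)-\nu(Q)$ for a set $Q$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:probe}
 \Delta(f)^2\le4^n\sum_xq_f(x)D_x(\mu,\nu)^2.
\end{equation}
An \emph{$\e$-test of size $K$ at $\nu$} is a finite family of probes with weights $\omega_f\ge0$ such that $\sum_f\omega_f\lesssim K$ and
\[
 G_\mu(p)-G_\nu(p)\lesssim\e+\Bigl(\sum_f\omega_f\Delta(f)^2\Bigr)^{1/2}
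 \qquad\text{for all laws $\mu$ on $\cV$ and all }p\in\Pi.
\]

\begin{lemma}\label{lem:test-info}
Let $\e\in(0,1)$. If there is an $\e$-test of size $K$ at every $\nu$, then the information condition holds with $\alpha\lesssim\e$ and $\beta\lesssim K/\e$.
\end{lemma}
\begin{proof}
Given $(P,V)$, take the test at the law $\nu$ of $V$. Let $\bar q$ be the distribution proportional to $\sum_f\omega_fq_f$ (arbitrary if all weights vanish), and let $q=(1-\e)\,\mathrm{law}(P)+\e\bar q$. The left-hand side of \eqref{eq:info} is at most $\e+\E[G_{\mu_P}(P)-G_\nu(P)]$. Apply the test with $\mu=\mu_P$, then Jensen's inequality and \eqref{eq:probe}. This bounds the left-hand side by $\widetilde O(\e+\sqrt{KJ(\bar q)})$, and $J(\bar q)\le J(q)/\e$.
\end{proof}

We build tests out of boxes. A \emph{dyadic interval} is an interval $[a,a+w)\subset[0,1)$ with $w\in\{1,\frac12,\dots,\delta\}$ and $a\in w\mathbb Z$. A \emph{box} is a product $Q=\prod_i[a_i,a_i+w_i)$ of dyadic intervals. Its \emph{shape} is $(w_1,\dots,w_n)$, and $\wmin(Q)$ and $\wmax(Q)$ are its smallest and largest side lengths. There are $\Lambda\coloneqq(L+1)^n\lesssim1$ shapes, and distinct boxes of one shape are disjoint. A \emph{doubling} of $Q$ replaces one side of length less than $1$ by its dyadic parent. The \emph{cylinder} of $Q$ replaces its last side by $[0,1)$.

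Call $Q$ \emph{feasible} if its lower corner $a$ is in $H$. Call it \emph{observable} if it is feasible, or if feedback is individual and $Q$ is a cylinder. The indicator of an observable box is a probe. For a feasible box, apply inclusion--exclusion to the trade indicators at its $2^n$ corners, which all lie in $\cX$. For a cylinder, do the same with the responses of the first $n-1$ traders, and set the last price to $n$ so that the budget is balanced.

Call $Q$ a \emph{boundary box} if $m'\le\sum_ia_i<m'+\wmin(Q)$. A boundary box of a given shape is determined by any $n-1$ of its sides. Omitting a shortest side shows that
\begin{equation}\label{eq:boundary}
 \text{each shape has at most }\ \wmax^{\,-1}\wmin^{-(n-2)}\ \text{ boundary boxes.}
\end{equation}
Let $\cB$ be the set of boundary boxes under one-bit feedback, and let $\cB\coloneqq\emptyset$ under individual feedback.

\begin{lemma}[The Covering Lemma]\label{lem:cover}
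For every law $\nu$ on $\cV$ and every $\tau\in(0,1)$, there is a family $\cQ$ of observable boxes, with at most $(2n+2)/\tau$ boxes of each shape, with the following property. Every feasible box either belongs to $\cQ$ or is contained in a box $\widehat Q\in\cQ\cup\cB$ with $\nu(\widehat Q)\le\tau$.
\end{lemma}
\begin{proof}
Call a box \emph{heavy} if its $\nu$-mass exceeds $\tau$, and \emph{light} otherwise. Each shape has at most $1/\tau$ heavy boxes. Let $\cQ$ consist of the observable boxes that (a) are heavy, (b) have a heavy doubling, or (c) are boundary boxes with a heavy cylinder. For a fixed shape, the three classes contain at most $1/\tau$, $2n/\tau$, and $1/\tau$ boxes.

A feasible box outside $\cQ$ is light. Let $\widehat Q$ be maximal under inclusion among the light observable boxes that contain it. Since $[0,1)^n$ is heavy, $\widehat Q$ has doublings. If one of them is heavy, then $\widehat Q\in\cQ$ by (b). Otherwise, by maximality, none of them is observable.

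In that case $\widehat Q$ is feasible: if it were observable as a cylinder, its doublings would be observable too. Doubling a shortest side lowers $\sum_ia_i$ by at most $\wmin(\widehat Q)$ and destroys feasibility, so $\widehat Q$ is a boundary box. Under one-bit feedback this means $\widehat Q\in\cB$. Under individual feedback, the cylinder of $\widehat Q$ is a strictly larger observable box. It is therefore heavy, and $\widehat Q\in\cQ$ by (c).
\end{proof}

Giving equal weight to the boxes of $\cQ$ would produce a test of size $1/\e$ and regret $T^{3/4}$. We can do better because a thin box affects only a short part of any ray $p+s\one$, and because most boxes in a large disjoint family are thin. To state this, let $Q^+\coloneqq\prod_i(a_i-w_i,a_i+w_i)$, and note that $Q\subset\widehat Q$ implies $Q^+\subset\widehat Q^+$. Let $\kappa_p$ be the image of $\kappa$ restricted to $[0,1]^n$ under $u\mapsto p+u$. It is a probability measure because $W(\one)=1$, and $G_\mu(p)=\int F_\mu\dif\kappa_p$ for $p\in\Pi$. If $\lambda\le-1$, the marginal distribution functions of $\kappa_p$ are $n$-Lipschitz by Lemma~\ref{lem:mixture}, so
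\begin{equation}\label{eq:thin}
 \kappa_p(Q^+)\le2n\,\wmin(Q).
\end{equation}

\begin{lemma}[The Testing Lemma]\label{lem:testing}
Let $\lambda\le-1$ and $\e\in(0,1)$, and let $\cQ$ be the family of Lemma~\ref{lem:cover} for $\nu$ and $\tau=\e$. Then $\sum_{Q\in\cQ}\wmin(Q)\lesssim\e^{-(1-1/n)}$ and, for all laws $\mu$ on $\cV$ and all $p\in\Pi$,
\begin{equation}\label{eq:testing}
 G_\mu(p)-G_\nu(p)\lesssim\e+\Bigl(\sum_{Q\in\cQ}\wmin(Q)\Delta(Q)^2\Bigr)^{1/2}+\sum_{Q\in\cB}\kappa_p(Q^+)|\Delta(Q)|.
\end{equation}
\end{lemma}
\begin{proof}
If $\cQ$ has $M$ boxes of some shape, then $M\wmin^n\le1$ by disjointness. So $M\wmin\le M^{1-1/n}\le((2n+2)/\e)^{1-1/n}$. Summing over shapes gives the first claim.

Fix $x\in H$ with $x\ge0$. The maximal dyadic intervals contained in $[x_i,1)$ partition the grid points of $[x_i,1)$. By maximality, each such interval $[a,a+w)$ satisfies $a-w<x_i\le a$, so there is at most one of each length. Taking products, we partition $\{v\in\cV:v\ge x\}$ into at most $\Lambda$ boxes $Q$. Each is feasible, since its lower corner is at least $x$, and each satisfies $x\in Q^+$.

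If such a box $Q$ is not in $\cQ$, Lemma~\ref{lem:cover} gives $\widehat Q\in\cQ\cup\cB$ with $x\in\widehat Q^+$ and
\[
 \Delta(Q)\le\mu(\widehat Q)=\nu(\widehat Q)+\Delta(\widehat Q)\le\e+|\Delta(\widehat Q)|.
\]
Therefore, with an empty maximum equal to zero,
\begin{align*}
 \frac{F_\mu(x)-F_\nu(x)}\Lambda
 &\le\e+\max\bigl\{|\Delta(Q)|:Q\in\cQ\cup\cB,\ x\in Q^+\bigr\}\\
 &\le\e+\Bigl(\sum_{Q\in\cQ}\I\{x\in Q^+\}\Delta(Q)^2\Bigr)^{1/2}+\sum_{Q\in\cB}\I\{x\in Q^+\}|\Delta(Q)|.
\end{align*}
Integrating against $\kappa_p$ and applying Jensen's inequality and \eqref{eq:thin} gives \eqref{eq:testing}.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\lambda\in[-\infty,-1]$, a range that includes $\fgft$. In the adversarial case with individual feedback, Algorithm~\ref{alg}, suitably tuned, has regret $\widetilde O(T^{(3n-1)/(4n-1)})$. For $n=2$, the resulting bound $\widetilde O(T^{5/7})$ also holds with one-bit feedback.
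\end{theorem}
\begin{proof}
With individual feedback, $\cB$ is empty, so Lemma~\ref{lem:testing} is an $\e$-test of size $\e^{-(1-1/n)}$. With one-bit feedback and $n=2$, \eqref{eq:boundary} gives $\sum_{Q\in\cB}\wmin(Q)\le\Lambda$. By \eqref{eq:thin} and Cauchy--Schwarz, the last sum in \eqref{eq:testing} is then at most $4(\Lambda\sum_{Q\in\cB}\wmin(Q)\Delta(Q)^2)^{1/2}$. Boundary boxes are feasible, so adding them with weights $\wmin(Q)$ gives a test of the same size.

In both cases, Lemma~\ref{lem:test-info} lets us apply \eqref{eq:rate} with $K=1$ and $\zeta=1-1/n$. Since $\ln|\Pi|\lesssim1$, the regret is $\widetilde O(T^{1-n/(4n-1)})$.
\end{proof}

\section{The one-bit feedback model}
Individual feedback was used only to observe cylinders. Without them, the platform must search the boundary of $H$ for the small set of prices at which a trade of low surplus goes through. This search dominates the regret from five traders on.

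\begin{theorem}\label{thm:onebit}
With one-bit feedback, in both the stochastic and the adversarial case, the minimax $\fgft$ regret is $\widetilde\Theta(T^{(3n-1)/(4n-1)})$ for $2\le n\le4$ and $\widetilde\Theta(T^{(n-2)/(n-1)})$ for $n\ge5$.
\end{theorem}
The upper bound uses the fact that a small boundary box that matters for $p$ lies close to $p$, so that probing it in place of posting $p$ is cheap. The proof is in Appendix~\ref{app:onebit}.

\section{The Rawls-to-Nash family}
For an independent seller and buyer, the minimax regret is $\widetilde\Theta(T^{2/3})$ for all $\lambda\le0$ \cite{quest}. With two prices and no assumption on the valuations, this rate survives for each fixed finite $\lambda$. It rises to $T^{5/7}$ as $|\lambda|$ grows to $T^{1/7}$.

\begin{theorem}\label{thm:family}
Let $n=2$. In both the stochastic and the adversarial case, and in both feedback models, the minimax regret is
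\[
 \widetilde\Theta\Bigl(\min\bigl\{(1+|\lambda|)^{1/3}T^{2/3},\ T^{5/7}\bigr\}\Bigr)
\]
for all $\lambda\in[-\infty,0]$, with constants that do not depend on $\lambda$.
\end{theorem}
The reason is that $\kappa$ concentrates on a strip of width about $1/(1+|\lambda|)$, so prices within that distance share their exploration. The proof is in Appendix~\ref{app:family}.

With more traders, Nash welfare has its own exponent. It is strictly smaller than that of $\fgft$ for every $n$, and it also tends to $3/4$.

\begin{theorem}\label{thm:nash}
Let $n\ge2$. With individual feedback, in both the stochastic and the adversarial case, the minimax regret for $\lambda=0$ is $\widetilde\Theta(T^{3n/(4n+1)})$. The upper bound holds for every finite $\lambda\le0$, with constants that may depend on $\lambda$.
\end{theorem}
The proof, in Appendix~\ref{app:nash}, replaces indicators of boxes by products of piecewise linear functions, which exploit the smoothness of $W$.

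\section{The contextual case}\label{sec:context}
Suppose that the platform sees a context before posting, and that contexts and valuations form an arbitrary fixed sequence. A \emph{policy} maps contexts to $\cP$, and regret is measured against the best policy in a given class. For \emph{linear policies}, the context $y$ lies in the probability simplex of $\R^d$, and the class consists of the maps $y\mapsto\sum_jy_jp^{(j)}$ with $p^{(1)},\dots,p^{(d)}\in\cP$.

\begin{theorem}\label{thm:context}
Consider $\fgft$ with individual feedback, or with one-bit feedback if $n=2$. Against any class of $N\ge2$ policies, Algorithm~\ref{alg}, suitably tuned, has regret $\widetilde O\bigl((\ln N)^{\frac n{4n-1}}T^{\frac{3n-1}{4n-1}}\bigr)$. For $T\ge Cd$, the minimax regret against linear policies is $\widetilde\Theta\bigl(d^{\frac n{4n-1}}T^{\frac{3n-1}{4n-1}}\bigr)$.
\end{theorem}
\begin{proof}
Use the policies, with prices rounded up to $\Pi$, as experts. The information condition established for Theorem~\ref{thm:upper} does not involve the experts, so \eqref{eq:rate} gives the first claim. Restricting each $p^{(j)}$ to a $(1/T)$-net of $\cP$ costs a constant and leaves $N$ linear policies with $\ln N\lesssim d$.

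For the lower bound, use $d$ blocks of $\lfloor T/d\rfloor$ rounds. In block $j$, present the $j$-th basis vector as context, and draw valuations from a distribution sampled from the prior behind Theorem~\ref{thm:lower}, independently across blocks. In leftover rounds set $V_t=0$ in the original units, so that no price in $H$ earns anything. Earlier blocks carry no information about later ones, and one linear policy is optimal in all blocks. The average regret is thus at least $cd\lfloor T/d\rfloor^{(3n-1)/(4n-1)}$.
\end{proof}

\section{Limitations and conclusions}
With one price per trader, fair trade can be learned without independence, stationarity, smoothness, or subsidies. The exponents we obtain are the same for correlated and for adversarial valuations.

Our bounds treat $n$ as a constant, and the hidden powers of $\ln T$ grow with $n$. Against fixed prices, each round of Algorithm~\ref{alg} solves a convex program of size polynomial in $T$, but the degree is large. Against linear policies the size is exponential in $d$. We do not provide a practical algorithm. For $n\ge3$ and $-\infty<\lambda<0$ we have only an upper bound, and we do not determine the one-bit rate for finite $\lambda$ when $n\ge3$. Markets in which a subset of the traders may trade are outside our model.

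\appendix

\section{Proof of Theorem \ref{thm:onebit}}\label{app:onebit}
\textbf{Lower bound.}
Theorem~\ref{thm:lower} also applies to one-bit feedback, so it suffices to prove a bound of $cT^{(n-2)/(n-1)}$. Use the units of Section~\ref{sec:lower}. Let $M=\lceil(2T)^{1/(n-1)}\rceil$ and $w=1/(3nM)$. For $k\in[M]^{n-1}$, consider the constant valuation
\[
 v_k=\frac1M\Bigl(k_1,\dots,k_{n-1},-\sum_{i<n}k_i\Bigr)+w\one.
\]
The price $v_k-w\one\in H$ earns $w$ per round. If $x\in H$ and $x\le v_k$, then $\sum_i(v_{k,i}-x_i)\le nw$, so $\|v_k-x\|_\infty\le1/(3M)$. Hence each price trades with at most one $v_k$.

Fix the random bits of the algorithm, and consider the $T$ prices it posts when it always observes that no trade occurred. At least half of the $M^{n-1}\ge2T$ valuations trade with none of these prices, and on those instances the algorithm earns nothing. Regret is nonnegative on the other instances. Averaging over $k$ and the random bits gives regret at least $wT/2\ge cT^{(n-2)/(n-1)}$.

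\medskip\noindent\textbf{Upper bound.}
Use the units of Section~\ref{sec:upper}. We verify the information condition with $\alpha\lesssim\e$ and $\beta\lesssim\e^{-1-\zeta}$, where $\zeta=\max\{1-1/n,\,n-4\}$. The theorem then follows from \eqref{eq:rate}.

For $p\in\Pi$, let $\cB(p)$ be the set of boundary boxes $Q$ such that $x=p+s\one\in Q^+$ for some $s\ge0$. Only these boxes contribute to the last sum in \eqref{eq:testing}. We need two facts about them.

First, $|\cB(p)|\le2^n\Lambda$. Indeed, $x\in Q^+$ forces $a_i=w_i(\lfloor x_i/w_i\rfloor+j_i)$ with $j\in\{0,1\}^n$. For a fixed shape and a fixed $j$, this vector $a$ is nondecreasing in $s$, and $\sum_ia_i$ grows by at least $\wmin$ whenever $a$ changes. So at most one of its values is the lower corner of a boundary box.

Second, all corners of $Q\in\cB(p)$ are within $4\wmax(Q)$ of $p$ in the sup norm. Indeed, $p\in H$ gives $ns\le\sum_ix_i-m'\le(n+1)\wmax(Q)$, and every corner is within $2\wmax(Q)$ of $x$.

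Let $\cB_\e(p)=\{Q\in\cB(p):\wmin(Q)\ge\e\}$. By the first fact and \eqref{eq:thin}, the boxes outside $\cB_\e(p)$ contribute $\widetilde O(\e)$ to \eqref{eq:testing}.

Given a pair $(P,V)$, put $s_Q=\Pb[Q\in\cB_\e(P)]$ and define a distribution $q'$ as follows. Draw $p$ from the law of $P$. For each $Q\in\cB_\e(p)$, with probability $\e/(2^n\Lambda\wmax(Q))$ post a uniformly random corner of $Q$. With the remaining probability post $p$. By the first fact, these probabilities sum to at most one. Since $\fgft$ is $1$-Lipschitz in the sup norm, the two facts give
\[
 \sum_xq'(x)G_\nu(x)\ge\E[G_\nu(P)]-4\e.
\]
Below, $\Delta$ refers to $\mu=\mu_P$. By \eqref{eq:probe}, $\sum_Qs_Q\E[\Delta(Q)^2]/\wmax(Q)\lesssim J(q')/\e$. By \eqref{eq:boundary},
\[
 \sum_{Q:\,s_Q>0}\wmin(Q)^2\wmax(Q)\le\Lambda\max_{\e\le w\le1}w^{4-n}\le\Lambda\e^{-\zeta}.
\]
The Cauchy--Schwarz inequality now yields
\begin{align*}
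 \E\Bigl[\sum_{Q\in\cB_\e(P)}\wmin(Q)|\Delta(Q)|\Bigr]
 &\le\Bigl(\E\sum_{Q\in\cB_\e(P)}\frac{\wmin(Q)^2\wmax(Q)}{s_Q}\Bigr)^{1/2}
 \Bigl(\sum_Q\frac{s_Q\E[\Delta(Q)^2]}{\wmax(Q)}\Bigr)^{1/2}\\
 &\lesssim\sqrt{\e^{-1-\zeta}J(q')}.
\end{align*}
Let $q''$ be the distribution built in the proof of Lemma~\ref{lem:test-info} from the boxes of $\cQ$ with weights $\wmin(Q)$. Its mean reward under $\nu$ is at least $\E[G_\nu(P)]-\e$. As in that proof, the middle term of \eqref{eq:testing} has expectation $\widetilde O(\sqrt{\e^{-1-\zeta}J(q'')})$. For $q=(q'+q'')/2$ we have $J(q'),J(q'')\le2J(q)$, and so
\[
 \E[r(P,V)]-\sum_xq(x)G_\nu(x)\le3\e+\E\bigl[G_{\mu_P}(P)-G_\nu(P)\bigr]\lesssim\e+\sqrt{\e^{-1-\zeta}J(q)}.
\]
This is the required condition. \qed

\section{Proof of Theorem \ref{thm:family}}\label{app:family}
Theorems~\ref{thm:lower} and~\ref{thm:upper} cover $\lambda=-\infty$. Let $\lambda$ be finite and put $K=1+|\lambda|$. By \eqref{eq:density}, $k_\lambda=KW\theta_1\theta_2/(u_1u_2)$.

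\medskip\noindent\textbf{Upper bound.}
We have $W^2\le u_1u_2$ and $\theta_1\theta_2\le\exp(-|\lambda|\,|\ln(u_1/u_2)|)$. Put $\ell=\ln(1/\delta)\ge1$. The substitution $y_i=-\ln u_i$ gives
\[
 \int_{[\delta,1]^2}k_\lambda^2\le K^2\int_{[0,\ell]^2}e^{-2|\lambda||y_1-y_2|}\dif y\le K^2\ell\min\{\ell,1/|\lambda|\}\le2K\ell^2.
\]
The rest of $[0,1]^2$ has $\kappa$-mass at most $2W(\delta,1)\le2\sqrt\delta\le2/T$. For $x\ge p\in\Pi$, the functions $F_\mu$ and $F_\nu$ do not change when $x$ is rounded up to the grid, and they vanish unless the rounded point is in $\Pi$. By \eqref{eq:mixture} and Cauchy--Schwarz,
\[
 G_\mu(p)-G_\nu(p)\le\frac2T+\Bigl(2K\ell^2\delta^2\sum_{x\in\Pi}\bigl(F_\mu(x)-F_\nu(x)\bigr)^2\Bigr)^{1/2}.
\]
The trade indicators at points of $\Pi$ are probes in both feedback models, and $\delta^2|\Pi|\le1$. So this is an $\e$-test of size $K$ for every $\e\ge1/T$. Lemma~\ref{lem:test-info} and \eqref{eq:rate} with $\zeta=0$ give regret $\widetilde O(K^{1/3}T^{2/3})$. This is already $\widetilde O(T^{5/7})$ if $\lambda>-1$. If $\lambda\le-1$, Theorem~\ref{thm:upper} gives $\widetilde O(T^{5/7})$, and we use the better of the two tunings.

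\medskip\noindent\textbf{Lower bound.}
The strip $S=\{u:|\sigma(u)-2|\le\frac12,\ |u_1-u_2|\le\frac1{2K}\}$ has area $1/K$ and lies in $[1,3]^2$. On it, $W\ge1$ and $|\lambda|\,|\ln(u_1/u_2)|\le\frac12$, so $\theta_1,\theta_2\ge\frac13$. Hence $k_\lambda\ge K/81$ on $S$, and $\kappa(S)\ge1/81$. For any integer $1\le M\le K$, the function $\psi$ of \eqref{eq:tubes} equals $1$ on $S$. Its translates by points of $H_0$ therefore satisfy condition (ii) of Lemma~\ref{lem:perturb} with $b=1/162$.

Let $M_*=\lfloor\min\{K,T^{1/7}\}\rfloor$. We must show that the regret is at least $cM_*^{1/3}T^{2/3}$.

If $M_*b\ge12$, use the functions $\psi_k$ of \eqref{eq:tubes} with $N=M=M_*$, so that (iii) holds. Take $h=c(M/T)^{1/3}$. Since $M^7\le T$, we have $h\le cM^{-2}$, and (i) holds. Both $hbT$ and $N/h^2$ are of order $M^{1/3}T^{2/3}$, as required.

Otherwise $M_*$ is bounded, and a bound of $cT^{2/3}$ suffices. Take $\psi$ with $M=1$, and its $N=2$ translates by $p_1=(10,-10)$ and $p_2=-p_1$. Both vanish outside $\Omega'$. If $x\in H$ and $\gamma_k(x)>0$, then $\psi(x+u-p_k)>0$ for some $u\ge0$ with $u_1+u_2\le6$. Thus $x_1-x_2$ is within $7$ of $20$ for $k=1$, and within $7$ of $-20$ for $k=2$. This proves (iii), and Lemma~\ref{lem:perturb} with $h=cT^{-1/3}$ completes the proof. \qed

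\section{Proof of Theorem \ref{thm:nash}}\label{app:nash}
\textbf{Lower bound.}
Let $\lambda=0$. For $k\in[M]^{n-1}$, put $p_k=\frac2M(k_1,\dots,k_{n-1},-\sum_{i<n}k_i)\in H_0$ and
\[
 \psi(u)=\chi(u_n-2n)\prod_{i<n}\chi(Mu_i),\qquad\psi_k(x)=\psi(x-p_k).
\]
The $N=M^{n-1}$ sets $\{\psi_k>0\}$ are disjoint. On them $1<\sigma(x)<3$ and $\|x\|_\infty\le4n+1$, so they lie in $\Omega'$. Condition (i) of Lemma~\ref{lem:perturb} holds with $h=c/N$.

The function $\psi$ equals $1$ on $[0,\frac1{2M}]^{n-1}\times[2n,2n+\frac12]$. Since $\kappa$ is a product of measures with distribution function $s^{1/n}$, this set has $\kappa$-mass at least $cN^{-1/n}$. So (ii) holds with $b=cN^{-1/n}$, and $Nb\ge6n$ for large $N$. The regret is at least $c\min\{TN^{-1-1/n},N^3\}$. Choosing $N$ of order $T^{n/(4n+1)}$ gives $cT^{3n/(4n+1)}$.

\medskip\noindent\textbf{Upper bound.}
Let $\lambda\le0$ be finite, and let constants depend on $n$ and $\lambda$. We construct an $\e$-test of size $\e^{-\zeta}$ with $\zeta=(n-2)/(n+1)$. Since $3+\zeta=(4n+1)/(n+1)$, Lemma~\ref{lem:test-info} and \eqref{eq:rate} then give the theorem. We use the Faber--Schauder expansion familiar from sparse grids \cite{sparse}.

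\emph{Expansion.} A dyadic interval $[a,a+w)$ carries three functions, all zero outside it: the constant $1$, the ramp $(v-a)/w$, and the hat $1-|2(v-a)/w-1|$. Given a function $g$, assign them the respective coefficients
\[
 g(a),\qquad g(a+w)-g(a),\qquad g(a+w/2)-\tfrac12\bigl(g(a)+g(a+w)\bigr).
\]
Fix $p\in\Pi$. At the grid points of $[p_i,1)$, the function $g$ equals the sum, with these coefficients, of the constants and ramps of the maximal dyadic intervals in $[p_i,1)$ and the hats of all dyadic intervals in $[p_i,1)$ longer than $\delta$. Indeed, the constant and the ramp interpolate $g$ linearly on a maximal interval, and each hat corrects the interpolation at one midpoint.

An \emph{atom} on a box is a product of one such function for each side. A box carries $3^n$ atoms, all with values in $[0,1]$. Expanding in every coordinate gives, on $\cV$,
\[
 r(p,\cdot)=\sum_fc_f(p)f,\qquad\text{and hence}\qquad G_\mu(p)-G_\nu(p)=\sum_fc_f(p)\Delta(f).
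\]
Only boxes with lower corner $a\ge p$ occur, and these are feasible. Each factor of an atom is a combination of indicators $\I\{v_i\ge y\}$ at grid points $y\in[a_i,a_i+w_i]$, with coefficients of total absolute value at most $2$. So atoms on feasible boxes are probes. (We discard atoms that vanish on $\cV$.)

\emph{Coefficients.} We claim that, for each shape $w$, with volume $|w|\coloneqq\prod_iw_i$,
\begin{equation}\label{eq:coef}
 \sum_{f\text{ of shape }w}|c_f(p)|\le C|w|^{1/n}.
\end{equation}
The operators $\mathsf D_i=u_i\partial_i$ satisfy $\mathsf D_iW=\theta_iW$ and $\mathsf D_i\theta_j=\lambda\theta_j(\I\{i=j\}-\theta_i)$. Also $u_i^2\partial_i^2=\mathsf D_i^2-\mathsf D_i$ and $0\le\theta_i\le1$. Hence, for every $S\subset[n]$,
\begin{equation}\label{eq:deriv}
 \Bigl|\Bigl(\prod_{i\in S}\partial_i^2\Bigr)W(u)\Bigr|\le CW_0(u)\prod_{i\in S}u_i^{-2}
\end{equation}
on $(0,\infty)^n$. The bound also holds when a coordinate outside $S$ is zero, since $W$ then vanishes identically in the other variables.

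For an atom in the expansion, let $k_i=1+\lfloor(a_i-p_i)/w_i\rfloor$ and $S=\{i:k_i\ge2\}$. On the closure of its box, $u=v-p$ satisfies $u_i\le2k_iw_i$ for all $i$, and $u_i\ge k_iw_i/2$ for $i\in S$. Maximal intervals have $k_i=1$, so the factors with $i\in S$ are hats. A hat coefficient is the integral of $-g''$ against a positive measure of mass $w_i^2/8$ on the interval. For $i\notin S$, the coefficient is a combination of values of $g$ with total weight at most $2$. By \eqref{eq:deriv},
\[
 |c_f(p)|\le C\prod_i(k_iw_i)^{1/n}k_i^{-2}\le C|w|^{1/n}\prod_ik_i^{-3/2}.
\]
The shape and the vector $k$ determine the box, so summing over $k$ proves \eqref{eq:coef}.

\emph{The test.} By \eqref{eq:coef}, the shape $w$ contributes at most $C|w|^{1/n}\max_f|\Delta(f)|$ to $G_\mu(p)-G_\nu(p)$, where $f$ ranges over the atoms on feasible boxes of that shape. Set $\tau=\e^{n/(n+1)}$, and let $\cQ$ be the family of Lemma~\ref{lem:cover} for $\nu$ and $\tau$.

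If $|w|\ge\tau$, include all these atoms in the test, each with weight $|w|^{2/n}$. Their total weight is at most $3^n|w|^{2/n-1}\le3^n\tau^{2/n-1}$, and the shape contributes at most $C(\sum_f\omega_f\Delta(f)^2)^{1/2}$.

For the shapes with $|w|<\tau$, include all atoms on the feasible boxes of $\cQ$ and the indicators of all boxes of $\cQ$, each with weight $\tau^{2/n}$. Their total weight is $\widetilde O(\tau^{2/n-1})$. An atom $f$ on a feasible box is either included, or supported in a box $\widehat Q\in\cQ$ with $\nu(\widehat Q)\le\tau$. In the second case,
\[
 |\Delta(f)|\le\max\{\mu(\widehat Q),\nu(\widehat Q)\}\le\tau+|\Delta(\widehat Q)|.
\]
So such a shape contributes at most $C\tau^{1+1/n}+C(\sum_f\omega_f\Delta(f)^2)^{1/2}$.

Finally, sum over the $\Lambda\lesssim1$ shapes. Since $\tau^{1+1/n}=\e$ and $\tau^{2/n-1}=\e^{-\zeta}$, we have an $\e$-test of size $\e^{-\zeta}$. \qed

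\end{document}
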